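# Aggregating Time- and State-Domain Estimators of a Volatility Matrix: The Joint Limit Law and the Optimal Rate for Any Number of Factors

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

When a volatility matrix is a function of an observed diffusion factor, its current value can be estimated by smoothing in time or by smoothing in state. Fan, Fan and Lv (2007) obtained asymptotic independence of the two estimators for one stationary, mixing factor. We find their joint limit law for any number $r$ of factors, on fixed or growing horizons, with no stationarity, mixing or recurrence assumption. The limit is a normal mixture whose correlation can be computed from the data. We give a necessary and sufficient condition for independence. It always holds for $r\le2$ and can fail for every $r\ge3$. A corrected dynamic weight makes the aggregated estimator asymptotically normal in all cases. We also find the minimax rate for the current volatility matrix and show that the aggregated estimator attains it. On a fixed horizon with sampling interval $\Delta$, smoothness $\beta$ and $r\ge3$, the rate is $\Delta^{\beta/(2\beta+2)}$, whatever the number of factors.

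---

The current volatility matrix can be estimated from the latest returns, or from the returns on dates when the economy was in a similar state. Fan, Fan and Lv (2007), henceforth FFL, combine the two estimators with a dynamic weight. Their main result, Theorem 3, says that the estimators are asymptotically independent and that the combination is asymptotically normal. The scalar version is due to Fan, Fan and Jiang (2007), who remove the latest returns from the state-domain fit.

FFL's theorem concerns one stationary factor with exponential mixing, observed $N$ times over a growing horizon. It also restricts the window $n$ and the bandwidth $h$. Its conditions imply $n=o(\Delta^{-1/2})$ and $Nh\gg\Delta^{-1/2}$. Hence the further condition $Nh/n\to b\in(0,\infty)$, under which its second part describes the aggregated estimator, cannot be met.

Three questions therefore remain. What is the joint law for general smoothing parameters and general factor dynamics? Does independence survive with several factors? Can any other estimator converge faster?

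Theorem 1 answers the first question. Its only long-run assumption concerns the conditioning on the current state, and Proposition 1 shows that this assumption cannot be dropped. Theorem 2 answers the second. With three or more factors, a path seldom returns to a small ball. The dates with a similar state may then be the latest dates, and the two estimators share their data. Theorem 3 corrects the weight for this overlap. Theorem 4 answers the third question and shows that the overlap has a benefit: the latest stretch of the path alone supports a rate that does not deteriorate as factors are added.

The main technical difficulty is that the number of useful observations is random, may have no deterministic order, and is driven by the same noise as the returns. We handle this with the replacement method of Lindeberg (1922). The key estimate is that a statistic which depends little on each observation is nearly uncorrelated with each squared return.

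## 1. MODEL AND ASSUMPTIONS

Let $W$ be an $m$-dimensional standard Brownian motion. The factor $f_t\in\mathbb R^r$ and the prices $X_t\in\mathbb R^d$ satisfy

$$df_t=a(f_t)\,dt+b(f_t)\,dW_t,\qquad dX_t=\mu(f_t)\,dt+\sigma(f_t)\,dW_t. \tag{1}$$

The initial value $f_0$ is independent of $W$ and has any fixed law. The factors may be coordinates of $X$. Both processes are observed at $t_k=k\Delta$, $0\le k\le N$. The horizon $T=N\Delta\ge1$ may be bounded or not. Put $Y_k=(X_{t_{k+1}}-X_{t_k})/\sqrt\Delta$ and $\Sigma=\sigma\sigma^\top$. The target is $\Sigma(f_T)$.

Each estimator has been studied extensively on its own. For smoothing in time, with its rate $\Delta^{1/4}$, see Jacod and Protter (2012). For smoothing in state with one factor, see Florens-Zmirou (1993) and Jacod (2000) on fixed horizons, and Bandi and Phillips (2003) and Aït-Sahalia and Park (2016) for nonstationary models. Hoffmann (1999) found the one-factor minimax rate. Multivariate limit theorems were given by Brugière (1993) and, under Harris recurrence, by Bandi and Moloche (2018) and McErlean and Wu (2026). Hoffmann and Ray (2022) and Gloter and Yoshida (2026) bound global risks on long horizons. These state-domain results concern a point or region chosen in advance. Here the point is the end of the observed path, and this changes both the limit law and the rate.

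***Assumption 1.*** The factor stays in a connected open set $\mathcal S\subset\mathbb R^r$. On $\mathcal S$, the functions $a,b$ are locally Lipschitz and $bb^\top$ is positive definite.

The factor then has a positive continuous transition density $p_s(y,z)$ and marginal density $p_t(y)$. As in FFL, we condition on the current state $f_T=x$, for a fixed $x\in\mathcal S$. The conditional law $\mathbb Q$ has density $p_{T-t}(f_t,x)/p_T(x)$ with respect to $\mathbb P$ on $\mathcal F_t$, $t<T$. **All stochastic limits refer to $\mathbb Q$.** We write $A\asymp_pB$ if $A/B$ and $B/A$ are both $O_p(1)$. Let $B_\epsilon$ be the closed ball of radius $\epsilon$ about $x$, and fix $R$ with $B_{5R}\subset\mathcal S$.

***Assumption 2.*** The functions $\mu,\sigma$ are measurable and locally bounded. On $B_{5R}$ they are Lipschitz, and $\Sigma$ is $\beta$-Hölder for some $\beta\ge1$. That is, its derivatives of order $\lceil\beta\rceil-1$ are Hölder with exponent $\beta-\lceil\beta\rceil+1$.

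The proofs allow $\mu,\sigma$ to vary with $N$, provided these norms stay bounded and $\Sigma(x)$ converges.

***Assumption 3.*** Either $T$ is bounded, or

$$\sup_{t\ge1}\frac{p_{t+1}(x)}{p_t(x)}<\infty\qquad\text{and}\qquad\sup_{t\ge1}\frac{p_{t+1}(x,x)}{p_t(x,x)}<\infty. \tag{2}$$

***Assumption 4.*** The kernel $K\ge0$ is bounded and measurable, vanishes outside the closed unit ball, and is continuous and positive at $0$.

**Proposition 1.** *Let Assumption 1 hold.*

*(i) Condition (2) holds in each of the following cases:*

- *(a) $f$ has an invariant probability law;*
- *(b) $r=1$ and the law of $f_0$ has compact support in $\mathcal S$;*
- *(c) $\mathcal S=\mathbb R^r$, $a$ and $b$ are bounded and Lipschitz, and $bb^\top$ is uniformly positive definite.*

*(ii) If the law of $f_0$ has compact support in $\mathcal S$, the two bounds in (2) are equivalent.*

*(iii) Suppose the first bound in (2) fails, and take $X=f$. Then there are $T,\Delta,n$ with $n\to\infty$ and $n^2\Delta\to0$ for which the trace of the time-domain estimator (3) tends to infinity in probability.*

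Null recurrent and transient factors are thus included. For a deterministic initial state, (2) is exactly the condition under which our results hold for all horizons.

## 2. ESTIMATION FROM RECENT DATES

The time-domain estimator is the exponential smoother of FFL:

$$\widehat\Sigma_{\rm T}=\sum_{k<N}u_kY_kY_k^\top,\qquad u_{N-\ell}=\frac{\lambda^{\ell-1}}{1+\lambda+\dots+\lambda^{n-1}}\,1(1\le\ell\le n). \tag{3}$$

Throughout, $\Delta\to0$, $n\to\infty$, $n\Delta\to0$ and $n(1-\lambda)\to\tau\in[0,\infty)$. The nonzero weights are then of order $1/n$. Their Euclidean norm satisfies $n\|u\|^2\to(\tau/2)\coth(\tau/2)$, which is read as $1$ when $\tau=0$. We center the estimator at $\overline\Sigma_{\rm T}=\sum_ku_k\Sigma(f_{t_k})$.

**Proposition 2.** *Under Assumptions 1–3, $\overline\Sigma_{\rm T}-\Sigma(x)=O_p(\sqrt{n\Delta})$.*

## 3. ESTIMATION FROM SIMILAR STATES

Let $h\to0$ and $z_k=(f_{t_k}-x)/h$. Let $U(z)$ list the monomials of degree less than $\beta$, starting with $1$. The local polynomial estimator is

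$$\widehat\Sigma_{\rm S}=\sum_{k<N}w_kY_kY_k^\top,\qquad w_k=e_1^\top\Gamma^{-1}U(z_k)K(z_k),\qquad\Gamma=\sum_{k<N}K(z_k)U(z_k)U(z_k)^\top. \tag{4}$$

For $r=1$ and $\beta=2$ this is the local linear estimator of FFL. We center it at $\overline\Sigma_{\rm S}=\sum_kw_k\Sigma(f_{t_k})$.

Put $I_k=1(|z_k|\le1)$, and let $V=\sum_{k<N}I_k$ be the number of observations within $h$ of the current state. To describe its size, define

$$H=\frac{h^2}\Delta,\qquad\pi_\ell=\min\{1,(H/\ell)^{r/2}\},\qquad v(\ell)=\sum_{1\le i\le\ell}\pi_i,\qquad v=v\Big(\frac1{2\Delta}\Big),$$

with $\pi_0=1$. Summation gives

$$v\asymp\frac h\Delta\quad(r=1),\qquad v\asymp H\log\frac1{h^2\vee\Delta}\quad(r=2),\qquad v\asymp\min(H,H^{r/2})\quad(r\ge3). \tag{5}$$

These are discrete forms of the classical orders of Brownian occupation times (Kallianpur and Robbins, 1953; Ciesielski and Taylor, 1962). In all cases $H\le C(1+v)$ and $h^r/\Delta\le Cv$. Finally, put

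$$L=\int_0^T1(f_t\in B_R)\,dt,\qquad\nu=v+\frac{h^rL}\Delta .$$

The first term of $\nu$ comes from the final approach to $x$, and the second from earlier visits.

**Proposition 3.** *Under Assumptions 1–4, $V\to_p\infty$ if and only if $\nu\to_p\infty$. In that case*

$$V\asymp_p\lambda_{\min}(\Gamma)\asymp_p\|w\|^{-2}\asymp_p\nu,\qquad\max_k|w_k|=O_p(1/\nu),\qquad\overline\Sigma_{\rm S}-\Sigma(x)=O_p(h^\beta).$$

## 4. AGGREGATION OF THE TWO ESTIMATORS

### 4.1 The Joint Limit Law

Let $\Lambda$ be the covariance matrix of $\mathrm{vech}(ZZ^\top)$ for $Z\sim N(0,\Sigma(x))$. Define

$$Z_{\rm S}=\frac{\mathrm{vech}(\widehat\Sigma_{\rm S}-\overline\Sigma_{\rm S})}{\|w\|},\quad Z_{\rm T}=\frac{\mathrm{vech}(\widehat\Sigma_{\rm T}-\overline\Sigma_{\rm T})}{\|u\|},\quad\rho=\frac{\langle u,w\rangle}{\|u\|\|w\|},\quad\kappa=\frac{\|w\|}{\|u\|+\|w\|}.$$

The pair $(\rho,\kappa)$ is observed and bounded. Let $\delta=\Delta^{\min(\beta,2)/2}$, the order of the discretization error.

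**Theorem 1.** *Let Assumptions 1–4 hold, and suppose that*

$$V\to_p\infty,\qquad V\delta^2\to_p0. \tag{6}$$

*Along every subsequence on which $(\rho,\kappa)$ converges in law, say to $(\rho_0,\kappa_0)$,*

$$(Z_{\rm S},Z_{\rm T},\rho,\kappa)\ \xrightarrow{D}\ \Big(\eta_1,\ \rho_0\eta_1+\sqrt{1-\rho_0^2}\,\eta_2,\ \rho_0,\ \kappa_0\Big),$$

*where $\eta_1,\eta_2\sim N(0,\Lambda)$ and $(\rho_0,\kappa_0)$ are mutually independent.*

No relation between $n$ and $V$ is needed, and $h$ may be much smaller than $\sqrt\Delta$. For $\beta\ge2$, the second condition in (6) cannot be weakened, since a constant drift already produces the bias $\Delta\mu\mu^\top$.

**Theorem 2.** *Let the conditions of Theorem 1 hold, with $\Sigma(x)\ne0$.*

*(i) We have $(Z_{\rm S},Z_{\rm T})\xrightarrow{D}(\eta_1,\eta_2)$ if and only if $\rho\to_p0$. This holds if and only if either $r\le2$, or $r\ge3$ and*

$$\frac{\min(n/H,\ H/n)}{1+h^{r-2}L}\ \to_p\ 0. \tag{7}$$

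*(ii) Suppose that $r\ge3$, $T$ is bounded, $\mathbb P(f_0=x)=0$, $\beta=1$ and $n/H\to\theta\in(0,\infty)$. Let $\mathcal B$ be a Brownian motion from $0$ with covariance $bb^\top(x)$. Then*

$$\rho\ \xrightarrow{D}\ \frac{\int_0^\theta e^{-\tau s/\theta}K(\mathcal B_s)\,ds}{\big\{\int_0^\theta e^{-2\tau s/\theta}ds\ \int_0^\infty K^2(\mathcal B_s)\,ds\big\}^{1/2}}\ >0\quad\text{a.s.}$$

For $r\ge3$ on a fixed horizon, $V\asymp_pH$. Independence therefore fails whenever the two sample sizes are comparable, which is the case where aggregation matters.

For one factor we recover the limit found by FFL. Our $\Lambda$ is twice theirs.

**Corollary 1.** *Let Assumptions 1, 2 and 4 hold with $r=1$ and $\beta=2$. Suppose that $f$ has an invariant density $p$, that $\Sigma$ is $C^2$ near $x$, and that $K$ is a symmetric density. If*

$$T\to\infty,\quad Nh\to\infty,\quad Nh^5=O(1),\quad Nh\Delta^2\to0,\quad n^2\Delta\to0,$$

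*then*

$$\sqrt{Nh}\,\mathrm{vech}\Big\{\widehat\Sigma_{\rm S}-\Sigma(x)-\tfrac12h^2\Sigma''(x)\!\int\! z^2K\Big\}\quad\text{and}\quad\sqrt n\,\mathrm{vech}\{\widehat\Sigma_{\rm T}-\Sigma(x)\}$$

*converge jointly to independent centered normal vectors with covariances $\Lambda\int K^2/p(x)$ and $(\tau/2)\coth(\tau/2)\Lambda$.*

These rate conditions follow from those of FFL. They also admit comparable sample sizes, for example $n\sim T\sim\Delta^{-1/3}$ and $h\sim\Delta$.

### 4.2 The Dynamic Weight

Theorem 1 suggests minimizing $\|\omega w+(1-\omega)u\|$ over $\omega\in[0,1]$. The minimizer is

$$\widehat\omega=\frac{(\|u\|^2-\langle u,w\rangle)_+}{(\|u\|^2-\langle u,w\rangle)_++(\|w\|^2-\langle u,w\rangle)_+}, \tag{8}$$

with $\widehat\omega=1$ if $u=w$. Let $\widehat s\le\min(\|u\|,\|w\|)$ be the minimum value. Put $\widehat\Sigma_{\rm A}=\widehat\omega\widehat\Sigma_{\rm S}+(1-\widehat\omega)\widehat\Sigma_{\rm T}$, and define $\overline\Sigma_{\rm A}$ in the same way.

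**Theorem 3.** *Under the conditions of Theorem 1,*

$$\widehat s^{\,-1}\mathrm{vech}(\widehat\Sigma_{\rm A}-\overline\Sigma_{\rm A})\xrightarrow{D}N(0,\Lambda),\qquad\widehat s^{\,-1}\{\overline\Sigma_{\rm A}-\Sigma(x)\}=O_p\big(\sqrt V h^\beta+n\sqrt\Delta\big).$$

The weight (8) is the same for every portfolio and needs no density estimate. When $\rho\to_p0$, it differs by $o_p(1)$ from the inverse-variance weight of FFL.

### 4.3 The Optimal Rate

Fix the factor dynamics. Let $\mathcal C$ be the class of pairs $(\mu,\sigma)$ whose norms in Assumption 2, including the supremum norms, are at most a given positive constant. Define

$$\phi_N=\begin{cases}N^{-\beta/(2\beta+1)},&r=1,\\[2pt]\big\{\Delta/(T+\log\Delta^{-1})\big\}^{\beta/(2\beta+2)},&r=2,\\[2pt]\min\big\{N^{-\beta/(2\beta+r)},\ \Delta^{\beta/(2\beta+2)}\big\},&r\ge3.\end{cases}$$

**Theorem 4.** *Let Assumptions 1 and 4 hold. Suppose that $T$ is bounded or that $f$ has an invariant probability law.*

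*(i) Suppose $\phi_N/\delta\to\infty$, which is automatic for bounded $T$. With $h=\phi_N^{1/\beta}$ and $n^2\Delta=O(1)$,*

$$\lim_{M\to\infty}\limsup_N\ \sup_{\mathcal C}\ \mathbb Q\big(\|\widehat\Sigma_{\rm A}-\Sigma(x)\|>M\phi_N\big)=0.$$

*(ii) Suppose that some coordinate of $W$ does not enter the equation for $f$. For each $\epsilon>0$ there is $c>0$ such that*

$$\liminf_N\ \inf_{\widetilde\Sigma}\ \sup_{\mathcal C}\ \mathbb Q\big(\|\widetilde\Sigma-\Sigma(x)\|>c\phi_N\big)\ge\tfrac12-\epsilon .$$

*The infimum is over all estimators, even those that know $a$, $b$ and the whole path of $f$.*

For $r\ge3$, the rate is free of $r$ until $T$ exceeds $\Delta^{-(r-2)/(2\beta+2)}$. For $\beta>1$, it is faster than the time-domain rate $\Delta^{1/4}$. The reason is that a Brownian path is two-dimensional in every $\mathbb R^r$, $r\ge2$. Bickel and Li (2007) found a similar adaptation of local polynomials for independent data on a manifold.

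Theorem 4 also shows when aggregation helps under optimal smoothing. If $\beta>1$, then $n/V\to_p0$, so $\widehat\omega\to_p1$ and there is no first-order gain over $\widehat\Sigma_{\rm S}$. If $\beta=1$, $r\ge3$ and $T$ is bounded, the optimal choices give $n\asymp H\asymp\Delta^{-1/2}$. The two estimators are then equally accurate in order, but they are dependent, and the correction in (8) is needed.

## 5. DISCUSSION

The two estimators behave as if they were weighted averages of independent Gaussian errors with given weights. Their dependence is therefore read off from the overlap of the weights, for every number of factors.

Several cases are not covered. We use compactly supported kernels, whereas FFL also allow unbounded support. The factor is nondegenerate, the smoothing parameters are deterministic, and there are no jumps or observation errors. The lower bound uses models in which $X$ has its own noise, so it says nothing about the subclass $X=f$. Finally, we do not determine the minimax rate on horizons so long that $\phi_N=O(\delta)$, where the discretization error is no longer negligible.

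## APPENDIX: PROOFS

The letters $C$ and $c$ denote positive constants that do not depend on $N$. Put $S_k=T-t_k$. An index $k$ is *recent* if $S_k\le1/2$, and *remote* otherwise. Write $J_k=1(f_{t_k}\in B_R)$.

### A.1 Density Estimates and Proof of Proposition 2

We use four classical facts.

**(F1)** (Friedman, 1964, Chapter 1; Aronson, 1968.) Suppose that $a,b$ are bounded and Lipschitz on $\mathbb R^r$ and that $bb^\top$ is uniformly positive definite. For $s\le2$, the transition density lies between $cs^{-r/2}e^{-C|y-z|^2/s}$ and $Cs^{-r/2}e^{-c|y-z|^2/s}$. As $s\to0$, $s^{r/2}p_s(x+\sqrt s\,y,x+\sqrt s\,z)$ tends locally uniformly to the $N(0,bb^\top(x))$ density at $z-y$.

**(F2)** (Aronson and Serrin, 1967.) Let $\psi\ge0$ solve the backward or the forward equation on $(0,\infty)\times\mathcal S$. For $y,y'$ in a fixed compact set, $t\ge\epsilon$ and $\epsilon\le t'-t\le\epsilon'$, we have $\psi(t,y)\le C\psi(t',y')$. Solutions bounded by $1$ on a cylinder are Hölder continuous on an interior cylinder. The constants do not depend on $\psi$. These results apply because Assumption 1 lets us write both equations in divergence form with locally bounded coefficients.

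**(F3)** (Friedman, 1964, Chapter 3.) Let $\psi$ solve the backward equation on a cylinder $[s-\epsilon^2,s]\times\{z':|z'-z|\le\epsilon\}$ whose base lies in $B_{3R}$. At $(s,z)$,

$$\epsilon|\nabla\psi|+\epsilon^2(|\nabla^2\psi|+|\partial_s\psi|)\le C\sup|\psi|.$$

**(F4)** (Khasminskii, 2012, Chapter 4.) Under Assumption 1, an invariant probability law has a positive continuous density $p$. From any initial law, the law of $f_t$ converges to it in total variation, and the ergodic theorem holds for $(f_t)$ and $(f_j)_{j\in\mathbb N}$.

**Lemma 1.** *For $y,z\in B_{3R}$ and $s\le2$,*

$$p_s(y,z)\le Cs^{-r/2}e^{-c|y-z|^2/s},\qquad p_s(y,z)\ge c_Ms^{-r/2}\ \text{ if }|y-z|\le M\sqrt s.$$

*The limit in (F1) holds. For all $y\in\mathcal S$, $z\in B_{3R}$ and $s>0$, we have $p_s(y,z)\le C(s\wedge1)^{-r/2}$, and $p_s(y,z)\le C_\epsilon$ if $|y-z|\ge\epsilon$.*

*Proof.* Extend $a,b$ from $B_{5R}$ to coefficients as in (F1), with transition density $\tilde p$. The two diffusions have the same density $p^\circ\le\tilde p$ when killed on leaving the interior of $B_{5R}$. Let $\sigma_i$ be the successive returns to $B_{4R}$ after such exits. For $z\in B_{3R}$,

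$$p_s(y,z)=p_s^\circ(y,z)+\sum_i\mathbb E_y\big[p^\circ_{s-\sigma_i}(f_{\sigma_i},z);\ \sigma_i<s\big].$$

Each crossing from $\partial B_{4R}$ to $\partial B_{5R}$ takes time at least $c$ with conditional probability at least $1/2$. The expected number of $\sigma_i\le2$ is therefore bounded, and the sum is at most $Ce^{-c/s}$. The same holds for $\tilde p$. Now apply (F1), using positivity and continuity for $s$ bounded away from $0$, and the Chapman–Kolmogorov equation for $s>2$. ∎

If $f$ has an invariant law, (F4) and Lemma 1 give $p_t(x)=\mathbb E\,p_1(f_{t-1},x)\to p(x)>0$. Hence, if $T$ is bounded or $f$ has an invariant law,

$$p_T(x)\ge c,\qquad d\mathbb Q/d\mathbb P\le C\ \text{ on }\mathcal F_{T-1/2}. \tag{A.1}$$

**Lemma 2.** *Let Assumptions 1 and 3 hold.*

*(i) For $y,y'\in B_{3R}$ and $t,t'\in[1/4,T+1]$ with $|t-t'|\le1$,*

$$p_t(y)\le Cp_{t'}(y'),\qquad p_t(y,x)\le Cp_{t'}(y',x).$$

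*(ii) For $s\le1/2$, the $\mathbb Q$-density of $f_{T-s}$ at $y\in B_R$ is at most $Cp_s(y,x)$. In particular, $\mathbb E_QI_k\le C\pi_{N-k}$ for recent $k$.*

*(iii) For fixed $\epsilon\le R$ and all $s\le1/2$, $\mathbb Q(\sup_{T-s\le t<T}|f_t-x|>\epsilon)\le Ce^{-c/s}$.*

*Proof.* For bounded times, (i) follows from positivity and continuity. For $t,t'\ge2$, let $\psi$ be either function. By (F2) and (2),

$$\psi(t,y)\le C\psi(t'+2,x)\le C\psi(t'-1,x)\le C\psi(t',y').$$

The density in (ii) is $p_{T-s}(y)p_s(y,x)/p_T(x)$, so (ii) follows from (i).

For $|y-x|=\epsilon$ and $s'\le s$, Lemma 1 gives $p_{s'}(y,x)\le Ce^{-c/s}p_{s'+1}(y,x)$. Stopping at $\partial B_\epsilon$ extends this bound to $|y-x|\ge\epsilon$. Let $\varsigma$ be the first time $t\ge T-s$ with $|f_t-x|\ge\epsilon$. Then

$$\mathbb Q(\varsigma<T)=\frac{\mathbb E[p_{T-\varsigma}(f_\varsigma,x);\varsigma<T]}{p_T(x)}\le Ce^{-c/s}\,\frac{p_{T+1}(x)}{p_T(x)}\le Ce^{-c/s}.\qquad∎$$

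*Proof of Proposition 2.* By Lemma 2(iii), $J_k=1$ for all $k\ge N-n$ with probability tending to one. By Lemmas 1 and 2(ii), $\mathbb E_Q[J_k|f_{t_k}-x|]\le C\sqrt{n\Delta}$ for these $k$. Since $\Sigma$ is Lipschitz, the claim follows. ∎

### A.2 Proof of Proposition 1

*Part (ii).* Apply (F2) on a compact set containing $x$ and the support of $f_0$. This gives $p_t(x)\le Cp_{t+1}(x,x)$ and $p_t(x,x)\le Cp_{t+1}(x)$ for $t\ge1$. If the second bound in (2) holds, then for $t\ge2$,

$$p_{t+1}(x)\le Cp_{t+2}(x,x)\le Cp_{t-1}(x,x)\le Cp_t(x).$$

The converse is symmetric.

*Part (i).* In case (a), both $p_t(x)$ and $p_t(x,x)$ tend to $p(x)>0$. In case (b), the diffusion is symmetric with respect to its speed measure. Hence $p_t(x,x)$ is nonincreasing by the spectral theorem (Itô and McKean, 1965, Section 4.11), and part (ii) applies.

In case (c), it suffices to prove the first bound for every initial law, including the point mass at $x$. Let $t\ge4$, and let $\mathbb E'$ denote expectation given $f_{t+1}=x$. For even $j\le t-2$, the Chapman–Kolmogorov equation, (F1) and Jensen's inequality give

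$$\frac{p_t(x)}{p_{t+1}(x)}=\mathbb E'\frac{p_1(f_j,f_{j+2})}{p_2(f_j,f_{j+2})}\ge c\exp\big(-C\,\mathbb E'|f_{j+2}-f_j|^2\big).$$

Chaining the lower bound in (F1) gives $p_{t+1}(x)\ge e^{-Ct}$. So the conditional law has density at most $e^{Ct}$ on $\mathcal F_t$. Let $A$ be the sum of $|f_{j+2}-f_j|^2$ over these $j$. By (F1), $\mathbb Ee^{cA}\le e^{Ct}$ for small $c$, and therefore $c\,\mathbb E'A\le\log\mathbb E'e^{cA}\le Ct$. Some $j$ thus has $\mathbb E'|f_{j+2}-f_j|^2\le C$, which proves the bound.

*Part (iii).* Let $\epsilon=1/j$ with $j\ge4$. The ratio $p_T(x)/p_{T-\epsilon/2}(x)$ is unbounded over $T\ge1$, since a product of $2j$ such ratios is unbounded. By (F2), for $s\in[\epsilon,2\epsilon]$,

$$\mathbb Q(f_{T-s}\in B_R)\le C_\epsilon\,p_{T-\epsilon/2}(x)/p_T(x).$$

Choose $T$ to make the right side at most $1/j$. Take $n=\lceil\sqrt j\rceil$, and choose $N$ so that $n\Delta\in[\epsilon,2\epsilon]$. Then $n^2\Delta\to0$. By the Cauchy–Schwarz inequality,

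$$\mathrm{tr}\,\widehat\Sigma_{\rm T}\ge c\,|x-f_{T-n\Delta}|^2/(n^2\Delta)\to_p\infty.\qquad∎$$

### A.3 Proof of Proposition 3

**Lemma 3.** *Let $r\ge3$ and $H\to\infty$. Let $\varphi_1$ be bounded and piecewise continuous, and let $\varphi_2$ be bounded, measurable and zero outside the unit ball. Then*

$$\frac1H\sum_{1\le\ell\le1/(2\Delta)}\varphi_1(\ell/H)\varphi_2(z_{N-\ell})\ \xrightarrow{D}\ \int_0^\infty\varphi_1(s)\varphi_2(\mathcal B_s)\,ds,$$

*jointly for finitely many such pairs. The same holds conditionally on any events $E\in\mathcal F_{T-1/2}$ with $\liminf\mathbb Q(E)>0$.*

*Proof.* For $t>T-1/2$, let $p_t^E$ be the density of the measure $\mathbb P(E,f_t\in\cdot)$. It solves the forward equation, and it is at most $Cp_T(x)$ near $(T,x)$ by Lemma 2(i). Also $p_T^E(x)=\mathbb Q(E)p_T(x)$. The Hölder estimate in (F2) gives

$$p^E_{T-h^2s}(x+hz)/p_T(x)=\mathbb Q(E)+o(1),$$

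locally uniformly in $(s,z)$.

Let $\ell_i/H\to s_i$, with the $s_i$ distinct and positive. By the last display and Lemma 1, the joint density of $(z_{N-\ell_i})_i$ given $E$ converges to that of $(\mathcal B_{s_i})_i$. Scheffé's lemma gives convergence in total variation. By dominated convergence, all mixed moments of the sums restricted to $\ell\le MH$ converge. These restricted sums are bounded, so they converge in law. The remaining terms have expected absolute value $O(M^{1-r/2})$ by Lemma 2(ii). Let $M\to\infty$. ∎

Call a ball $A\subset B_h$ *admissible* if it is the image of a fixed ball under $z\mapsto x+hz$. Let $V(A)$ count the $k<N$ with $f_{t_k}\in A$.

Near $0$, where $K\ge c$, choose as many points as $U$ has entries, such that the vectors $U(z)$ at these points are linearly independent. Sufficiently small disjoint balls around the points give admissible balls $A_i$ with

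$$c\min_iV(A_i)\le\lambda_{\min}(\Gamma)\le CV. \tag{A.2}$$

*Step 1: comparison of occupation counts.* We show that for every admissible $A$,

$$V\le Ch^rL/\Delta+O_p(1+v),\qquad h^rL/\Delta\le CV(A)+O_p(1+v). \tag{A.3}$$

Cut time into blocks $[j/16,(j+1)/16)$. Let $\mathcal N_j$ and $\mathcal N_j'$ be the contributions of block $j$ to any two of $V$, $V(A)$ and $h^rL/\Delta$. Given $\mathcal F_{t'}$, the $\mathbb Q$-density of $f_t$ at $z$ is

$$p_{t-t'}(f_{t'},z)\,p_{T-t}(z,x)/p_{T-t'}(f_{t'},x).$$

Apply (F2) to the first factor and Lemma 2(i) to the second. If $(j+4)/16\le T-1/4$, we get

$$\mathbb E_Q[\mathcal N_{j+1}\mid\mathcal F_{j/16}]\le C\,\mathbb E_Q[\mathcal N'_{j+3}\mid\mathcal F_{j/16}]. \tag{A.4}$$

The same density formula gives $\mathbb Q(I_{k+i}=1\mid\mathcal F_{t_k})\le C\pi_i$ on $\{I_k=1\}$, provided $i\Delta\le1/2$ and $t_{k+i}\le T-1/4$. The contribution of a block to $h^rL/\Delta$ is at most $Cv$. So each variable in (A.4) has conditional second moment at most $C(1+v)$ times its conditional mean.

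The inequality of Dubins and Savage (1965) states that a martingale starting at $0$ exceeds $\alpha+\gamma\times$(its predictable quadratic variation) at some time with probability at most $(1+\alpha\gamma)^{-1}$. Apply it with both signs along each residue class of $j$ modulo $4$, taking $\gamma=1/\{2C(1+v)\}$ and $\alpha=M(1+v)$. It shows that the sum of either variable differs from the sum of its conditional means by at most half of the latter plus $O_p(1+v)$. Thus (A.4) gives

$$\sum\mathcal N_{j+1}\le C\sum\mathcal N'_{j+3}+O_p(1+v).$$

The left side covers all remote times except the first block. That block contributes $O_p(1+v)$, by conditioning at the first visit to $B_h$. Recent times contribute $O_p(v)$ by Lemma 2(ii). This proves (A.3).

*Step 2: if $v\to\infty$, then $v=O_p(\lambda_{\min}(\Gamma))$.*

Suppose first that $r\ge3$. Then $v\asymp H$. By Lemma 3, the recent part of $\Gamma/H$ converges in law to $\int_0^\infty(KUU^\top)(\mathcal B_s)\,ds$. This matrix is almost surely positive definite. Indeed, $K(\mathcal B_s)\ge c$ for small $s$. Moreover, the vectors $U(\mathcal B_s)$ at any $\dim U$ distinct positive rational times are almost surely linearly independent, because their determinant is a nonzero polynomial in variables having a joint density.

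Now let $r\le2$, so that $v/(1+H)\to\infty$. By (A.2), it suffices to show that $v=O_p(V(A))$. Let $\ell_j$ be the least $\ell$ with $v(\ell)\ge4^{-j}v$. The sequence $\pi_\ell$ is nonincreasing, so for fixed $j$ and large $N$,

$$\ell_j\gg1+H,\qquad\ell_j\Delta\le4^{-j},\qquad v(\ell_j)-v(2\ell_{j+1})\ge4^{-j-1}v.$$

Under $\mathbb Q$ the time-reversed path is Markov, with transition density $p_{t-s}(y)p_s(y,z)/p_t(z)$ from $z$ at time $t$ to $y$ at time $t-s$. For recent times and $y,z\in B_R$, this is within constant factors of $p_s(y,z)$.

Call $j$ *good* if $|f_{T-\ell_{j+1}\Delta}-x|\le\min(M\sqrt{\ell_{j+1}\Delta},R)$. Condition on the path after time $T-\ell_{j+1}\Delta$, and count the visits to $A$ at lags $2\ell_{j+1}<\ell\le\ell_j$. If $j$ is good, Lemma 1 shows that this count has mean at least $c_M4^{-j}v$ and second moment at most $C(4^{-j}v)^2$. By the Paley–Zygmund inequality, it exceeds $c_M'4^{-j}v$ with conditional probability at least $c_M'$.

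Fix $\epsilon>0$. By Lemma 2(ii) and (iii), we can choose $M$ so that, for all large $j_0$ and then all large $N$, each $j\in(j_0,2j_0]$ is good with probability at least $1-\epsilon$. At least half of these $j$ are then good with probability at least $1-2\epsilon$. Examining them in decreasing order gives

$$\limsup_N\ \mathbb Q\big(V(A)\le c_M'4^{-2j_0}v\big)\le2\epsilon+(1-c_M')^{j_0/2}.$$

Taking $j_0$ large completes Step 2.

*Step 3: conclusion.* By (A.3), $V=O_p(1+\nu)$. So $V\to_p\infty$ implies $\nu\to_p\infty$.

Conversely, let $\nu\to_p\infty$. Passing to subsequences, assume that $v$ is bounded or tends to infinity. In either case (A.2), (A.3) and Step 2 give $\nu=O_p(\lambda_{\min}(\Gamma))$. Hence $V\asymp_p\lambda_{\min}(\Gamma)\asymp_p\nu$ and $\max|w_k|=O_p(1/\nu)$.

The weights sum to one and at most $V$ of them are nonzero, so $1/V\le\|w\|^2\le V\max w_k^2$. They reproduce polynomials of degree less than $\beta$, and $\sum|w_k|=O_p(1)$. Taylor's formula now gives the bias bound. ∎

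### A.4 Proof of Theorem 1

Let $k\le N-2$ and $y=f_{t_k}\in B_R$. Let $\varsigma$ be the smaller of $t_{k+1}$ and the first time after $t_k$ at which $f$ hits $\partial B_{2R}$. Put

$$Y_k^*=(X_\varsigma-X_{t_k})/\sqrt\Delta,\qquad\varepsilon_k=(W_{t_{k+1}}-W_{t_k})/\sqrt\Delta,$$

and write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_{t_k}]$. Under $\mathbb P$, the variable $(f_\varsigma-y)/\sqrt\Delta$ is uniformly sub-Gaussian, and $\varsigma<t_{k+1}$ has conditional probability at most $Ce^{-c/\Delta}$. By the Burkholder inequality, in every conditional $L^p$ norm,

$$Y_k^*=\sigma(y)\varepsilon_k+O(\sqrt\Delta),\qquad f_\varsigma-y=\sqrt\Delta\,b(y)\varepsilon_k+O(\Delta). \tag{A.5}$$

We also have

$$\mathbb E_k[Y_k^*Y_k^{*\top}]=\Sigma(y)+O(\delta). \tag{A.6}$$

To see this, use Itô's formula to write the left side as

$$\Delta^{-1}\mathbb E_k\int_{t_k}^\varsigma\big\{\Sigma(f_t)+\mu(f_t)(X_t-X_{t_k})^\top+(X_t-X_{t_k})\mu(f_t)^\top\big\}dt.$$

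Replacing $\mu(f_t)$ by $\mu(y)$ shows that the last two terms contribute $O(\Delta)$. Expand $\Sigma$ about $y$, with remainder $O(|f_t-y|^{\min(\beta,2)})$. The linear term, when present, has mean $O(\Delta)$.

**Lemma 4.** *Let $\chi\ge0$ be $\mathcal F_\varsigma$-measurable, with $\mathbb E_k\chi^2\le1$ on $\{J_k=1\}$. If $k$ is remote, then $J_k\mathbb E_Q[\chi\mid\mathcal F_{t_k}]\le C$. If $k$ is recent, then $\mathbb E_Q[J_k\chi]\le C$ and $\mathbb E_Q[I_k\chi]\le C\pi_{N-k}$. Moreover, $X_t$ converges $\mathbb Q$-almost surely as $t\uparrow T$, and $Y_{N-1}=O_p(1)$.*

*Proof.* We have

$$\mathbb E_Q[\chi\mid\mathcal F_{t_k}]=\mathbb E_k[\chi\,p_{T-\varsigma}(f_\varsigma,x)]/p_{S_k}(y,x).$$

For remote $k$, use Lemma 2(i). For recent $k$, Lemma 1 gives

$$p_{T-\varsigma}(f_\varsigma,x)\le CS_k^{-r/2}e^{-|y-x|/\sqrt{S_k}}\,e^{|f_\varsigma-y|/\sqrt\Delta}.$$

Apply the Cauchy–Schwarz inequality, and integrate over $y$ using Lemma 2(ii).

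The same argument applies to the step from $T-2^{1-i}\Delta$ to $T-2^{-i}\Delta$, for $i\ge1$. It bounds the expected oscillation of the stopped $X$ over that step, on the event that the step starts in $B_R$, by $C\sqrt{2^{-i}\Delta}$. Sum over $i$ and use Lemma 2(iii). ∎

The next lemma is the main estimate. A centered squared return has correlation of order $1/i$, rather than $1/\sqrt i$, with anything that happens at least $i$ steps later.

**Lemma 5.** *Let $\zeta=P(Y_k^*)-\mathbb E_kP(Y_k^*)$, where $P$ is an even polynomial of degree at most four with bounded $\mathcal F_{t_k}$-measurable coefficients. Let $k+2\le j\le N$. Let $\Phi$ be measurable with respect to $\mathcal F_{t_k}$ and $(f_{t_i})_{j\le i<N}$, with $|\Phi|\le1$. Put $\Xi=|\mathbb E_Q[\zeta\Phi\mid\mathcal F_{t_k}]|$.*

*(i) If $k$ is remote and $(j-k)\Delta\le1/4$, then $J_k\Xi\le C/(j-k)$.*

*(ii) If $k$ is recent, and either $j=N$ or $|\Phi|\le I_j$, then*

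$$\mathbb E_Q[J_k\Xi]\le\frac{C\pi_{N-j}}{j-k},\qquad\mathbb E_Q[I_k\Xi]\le\frac{C\pi_{j-k}\pi_{N-j}}{j-k}.$$

*Proof.* Fix the past up to $t_k$, and put $s=t_j-t_k$. For $j<N$, define

$$\psi(s',z)=\int p_{s'}(z,z')\,\mathbb E_Q[\Phi\mid f_{t_j}=z']\,p_{S_j}(z',x)\,dz'.$$

For $j=N$, put $\psi(s',z)=\Phi\,p_{s'}(z,x)$. In both cases $\psi$ solves the backward equation, and the strong Markov property gives

$$\Xi=\big|\mathbb E_k[\zeta\,\psi(t_j-\varsigma,f_\varsigma)]\big|\big/p_{S_k}(y,x).$$

Let $\|\psi\|_*$ be the supremum of $e^{-|z-y|/\sqrt s}|\psi(s',z)|$ over $s'\in[s/4,s]$ and $z\in B_{3R}$. By (F3) and Taylor's formula,

$$\big|\psi(t_j-\varsigma,f_\varsigma)-\psi(s,y)-\nabla\psi(s,y)^\top(f_\varsigma-y)\big|\le\frac{C\|\psi\|_*}s\big(\Delta+|f_\varsigma-y|^2\big)e^{|f_\varsigma-y|/\sqrt\Delta},$$

and $|\nabla\psi(s,y)|\le C\|\psi\|_*/\sqrt s$.

Now $\mathbb E_k\zeta=0$. Since $P$ is even and $\varepsilon_k$ is symmetric, (A.5) gives $\mathbb E_k[\zeta(f_\varsigma-y)]=O(\Delta)$. As $s/\Delta=j-k$, we obtain

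$$\Xi\le\frac C{j-k}\,\frac{\|\psi\|_*}{p_{S_k}(y,x)}.$$

For (i), note that $|\psi(s',z)|\le p_{S_j+s'}(z,x)$ and use Lemma 2(i).

For (ii) with $j<N$, Lemma 1 gives

$$\|\psi\|_*\le C\int_{B_h}s^{-r/2}e^{-|y-z'|/\sqrt s}\,p_{S_j}(z',x)\,dz'.$$

Integrate over $y$ using Lemma 2(ii). The integral of $s^{-r/2}e^{-|y-z'|/\sqrt s}$ is at most $C$ over $y\in B_R$, and at most $C\pi_{j-k}$ over $y\in B_h$. Also $\int_{B_h}p_{S_j}(z',x)\,dz'\le C\pi_{N-j}$. For $j=N$, argue in the same way from $\|\psi\|_*\le Cs^{-r/2}e^{-|y-x|/\sqrt s}$. ∎

We now prove the theorem. For $k\le N-2$, let

$$\xi_k=\mathrm{vech}\big(Y_k^*Y_k^{*\top}-\mathbb E_k[Y_k^*Y_k^{*\top}]\big)$$

if $J_k=1$, and let $\xi_k=0$ otherwise. Put $\bar u_k=u_k/\|u\|$, so that $\bar u_k\le Cn^{-1/2}$. Sums involving $\xi_k$ or $\alpha_k$ below run over $k\le N-2$.

*Step 1: reduction.* By (6), there are constants $v_+$ with $\mathbb Q(V>v_+)\to0$ and $v_+\delta^2\to0$. In particular, $v_+\Delta^2\to0$.

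By Lemmas 2(iii) and 4, the probability that $Y_k\ne Y_k^*$ for some $k\le N-2$ carrying nonzero weight is at most $o(1)+C(v_++\Delta^{-1})e^{-c/\Delta}$, which tends to $0$. The last return is negligible by Lemma 4 and Proposition 3. By (A.6), the error in the centering is $O(\sqrt V\delta)$ for $Z_{\rm S}$ and $O(\sqrt n\,\delta)$ for $Z_{\rm T}$. Hence

$$Z_{\rm S}=\|w\|^{-1}\sum w_k\xi_k+o_p(1),\qquad Z_{\rm T}=\sum\bar u_k\xi_k+o_p(1).$$

Fix $\epsilon>0$. By Proposition 3, there are $c>0$ and constants $v_-\to\infty$ with $v=O(v_-)$ such that the event $\{V\ge v_-,\ \lambda_{\min}(\Gamma)\ge cV\}$ eventually has probability at least $1-\epsilon$.

Let $g_k$ list the entries of $(KUU^\top)(z_k)$ and $(K^2UU^\top)(z_k)$. Put $\bar V=V\vee v_-$ and

$$D=\Big(\bar V^{-1}\sum_{k<N}g_k,\ \ \bar V^{-1/2}\sum_{k<N}\bar u_kg_k,\ \ \frac n{n+\bar V}\Big).$$

This vector is bounded. On the event above, $V\|w\|^2\ge1$ and $w_k/\|w\|=V^{-1/2}\vartheta(D)^\top g_k$, with $\vartheta$ bounded and Lipschitz. On the same event, $(\rho,\kappa)$ is a continuous function of $D$ up to $o(1)$.

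It therefore suffices to prove the following. Let $F$ be a bounded Lipschitz function, $\Theta$ a bounded Lipschitz matrix function, and $\theta$ a vector. With $\alpha_k=\bar V^{-1/2}\Theta(D)g_k+\bar u_k\theta$,

$$\mathbb E_Q\Big[F(D)\Big\{\exp\Big(\mathrm i\sum\alpha_k^\top\xi_k\Big)-\exp\Big(-\tfrac12\sum\alpha_k^\top\Lambda\alpha_k\Big)\Big\}\Big]\to0. \tag{A.7}$$

Indeed, take $\Theta=\theta_1\vartheta^\top$ and $\theta=\theta_2$. On the event above,

$$\sum\alpha_k^\top\Lambda\alpha_k=\theta_1^\top\Lambda\theta_1+2\rho\,\theta_1^\top\Lambda\theta_2+\theta_2^\top\Lambda\theta_2+o(1).$$

Letting $\epsilon\to0$ then identifies the limit law.

*Step 2: stopping.* Put

$$V_k=\sum_{j\le k}I_j,\qquad\nu_k=V_k\vee v_-,\qquad\mathcal M_k=\sum_{j<k}g_j\xi_j^\top.$$

Let $E_k\in\mathcal F_{t_k}$ be the event that $V_k\le v_+$, that $|\mathcal M_j|\le\nu_j^{0.6}$ for all $j\le k$, and that $J_j=1$ for $N-n\le j\le k$. These events decrease with $k$. We claim that $\mathbb Q(E_{N-2})\to1$. Only the condition on $\mathcal M$ needs proof.

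Split $\mathcal M$ into its $\mathbb Q$-compensator and a martingale $\mathcal M'$, and apply Lemma 5 with $\Phi=1$. While $V_k\le v_+$, the remote part of the compensator is at most

$$C\Delta V_k\le C\Delta\sqrt{v_+}\,\nu_k^{1/2}=o(\nu_k^{1/2}).$$

The recent part has expected total variation at most $C\sum_\ell\pi_\ell/\ell\le C\log(2+H)\le C\log v_-$.

By Lemma 4, the martingale $\sum_j\nu_j^{-0.6}(\mathcal M'_{j+1}-\mathcal M'_j)$ has second moment at most

$$C\sum_{i\ge1}(i\vee v_-)^{-1.2}+Cv\,v_-^{-1.2}\le Cv_-^{-0.2}.$$

Doob's inequality and summation by parts give $\max_k|\mathcal M'_k|/\nu_k^{0.6}\to_p0$. This proves the claim.

*Step 3: replacement.* Define

$$G_k=F(D)\exp\Big(\mathrm i\sum_{j<k}\alpha_j^\top\xi_j-\tfrac12\sum_{j\ge k}\alpha_j^\top\Lambda\alpha_j\Big),$$

and let $G_k^\circ$ be the same expression with the term $j=k$ omitted. The sum $\sum_{k\le N-2}1_{E_k}(G_{k+1}-G_k)$ telescopes. It is bounded, and it equals $G_{N-1}-G_0$ on $E_{N-2}$. So (A.7) follows if its expectation tends to $0$.

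Put $\bar\alpha_k=I_k\nu_k^{-1/2}+\bar u_k$ and $\Lambda_k=\mathbb E_k[\xi_k\xi_k^\top]$. Then $|\alpha_k|\le C\bar\alpha_k$ and $\sum|\alpha_k|^2\le C$. Taylor's formula gives

$$G_{k+1}-G_k=G_k^\circ\Big\{\mathrm i\alpha_k^\top\xi_k-\tfrac12\alpha_k^\top(\xi_k\xi_k^\top-\Lambda_k)\alpha_k-\tfrac12\alpha_k^\top(\Lambda_k-\Lambda)\alpha_k\Big\}+O\big(\bar\alpha_k^3(1+|\xi_k|^3)\big).$$

By Lemma 4, the remainders contribute $O(v_-^{-1/2}+n^{-1/2})$ in total. By (A.5) and Lemma 2(iii), the maximum of $1_{E_k}|\Lambda_k-\Lambda|$ over the $k$ with $\bar\alpha_k\ne0$ is bounded and tends to $0$ in probability. The third term in braces is therefore negligible.

It remains to show that

$$\sum_k\big|\mathbb E_Q[1_{E_k}\zeta_k\Psi_k]\big|\to0. \tag{A.8}$$

Here $\zeta_k$ is an entry of $\xi_k$ or of $\xi_k\xi_k^\top-\Lambda_k$, and so has the form in Lemma 5. The factor $\Psi_k$ is an entry of $G_k^\circ\alpha_k$ or of $G_k^\circ\alpha_k\alpha_k^\top$.

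*Step 4: deleting observations.* Given $\mathcal F_{t_k}$, the variable $\Psi_k$ depends only on $(I_j,g_j)_{j>k}$. For $k<j\le N$, let $\Psi_k^{(j)}$ be its value when $I_i$ and $g_i$ are set to zero for $k<i<j$. Then $\Psi_k^{(k+1)}=\Psi_k$, and $\Psi_k^{(j)}$ depends only on $\mathcal F_{t_k}$ and the factor at times $t_j$ and later.

After any such deletion we still have $\bar V\ge\nu_k$. Deleting one more index $j$ changes $\log\bar V$, $D$ and $\sum_{i>k}\alpha_i^\top\Lambda\alpha_i$ by at most

$$CI_j\big(\nu_k^{-1}+\bar u_j\nu_k^{-1/2}\big).$$

The phase of $G_k^\circ$ is $\bar V^{-1/2}\mathrm{tr}\{\Theta(D)\mathcal M_k\}$ plus an $\mathcal F_{t_k}$-measurable term. On $E_k$ we have $\nu_k^{-1/2}|\mathcal M_k|\le\nu_k^{0.1}$. Hence, on $E_k$,

$$|\Psi_k^{(j)}|\le C\bar\alpha_k,\qquad|\Psi_k^{(j)}-\Psi_k^{(j+1)}|\le C\bar\alpha_kI_j\big(\nu_k^{-0.9}+\bar u_j\nu_k^{-0.4}\big). \tag{A.9}$$

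*Step 5: remote indices.* Only those $k$ with $I_k=1$ matter. Put $j^*=k+\min(\lceil\nu_k\rceil,\lfloor1/(4\Delta)\rfloor)$, which is $\mathcal F_{t_k}$-measurable, and write

$$\Psi_k=\sum_{k<j<j^*}\big(\Psi_k^{(j)}-\Psi_k^{(j+1)}\big)+\Psi_k^{(j^*)}.$$

For large $N$, $\bar u_j=0$ for all $j\le j^*$. Use Lemma 4 for $j=k+1$ and Lemma 5(i) for the other terms. By (A.9),

$$1_{E_k}\big|\mathbb E_Q[\zeta_k\Psi_k\mid\mathcal F_{t_k}]\big|\le C1_{E_k}I_k\,\nu_k^{-1/2}\big(\nu_k^{-0.9}\log\nu_k+\Delta\big).$$

At the $i$th visit to $B_h$ we have $\nu_k=i\vee v_-$, and $i\le v_+$ on $E_k$. So along every path the sum over remote $k$ is at most

$$Cv_-^{-0.4}\log v_-+C\Delta\sqrt{v_+}\ \to\ 0.$$

*Step 6: recent indices.* Now telescope all the way to $j=N$. Put $\gamma_j=v_-^{-0.9}+\bar u_jv_-^{-0.4}$ for $j<N$, and $\gamma_N=1$. On $E_k$ we have $\bar\alpha_k\le I_kv_-^{-1/2}+J_k\bar u_k$.

By the Cauchy–Schwarz inequality and Lemma 4, the terms with $j=k+1$ contribute at most

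$$C\Big(\sum_k\mathbb E_Q[1_{E_k}\bar\alpha_k^2\zeta_k^2]\Big)^{1/2}\Big(\sum_{j<N}\gamma_j^2\pi_{N-j}\Big)^{1/2}\le Cv_-^{-0.4},$$

where both sums run over recent indices.

By (A.9) and Lemma 5(ii), the other terms contribute at most

$$C\sum_{j\le N,\ S_j\le1/2}\gamma_j\pi_{N-j}\Big\{v_-^{-1/2}\sum_{i\ge1}\frac{\pi_i}i+\sum_{k<j}\frac{\bar u_k}{j-k}\Big\}.$$

Since $v(n)\le\min(n,Cv_-)$, the sum of $\gamma_j\pi_{N-j}$ is at most $Cv_-^{0.1}$ over the whole range, and at most $Cn^{0.1}$ over $j>N-n$. The last inner sum vanishes unless $j>N-n$, and it is then at most $Cn^{-1/2}\log n$. The total is therefore at most

$$Cv_-^{-0.4}\log v_-+Cn^{-0.4}\log n\ \to\ 0.$$

This proves (A.8), and with it Theorem 1. ∎

### A.5 Proofs of Theorem 2 and Corollary 1

*Theorem 2(i).* Since $\Sigma(x)\ne0$, some $\Lambda_{ii}$ is positive. In the limit law of Theorem 1, the squares of the $i$th coordinates of the two vectors have covariance $2\Lambda_{ii}^2E\rho_0^2$. So independence is equivalent to $\rho\to_p0$.

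By Lemma 2(ii), the last $n$ indices contain $O_p(v(n))$ visits to $B_h$. Proposition 3 then gives

$$\rho=O_p\big(v(n)/\sqrt{n\nu}\big).$$

If $r\le2$, then $v(n)\le2\sqrt{nH}$, and $H/v\to0$ by (5). Hence $\rho\to_p0$. If $r\ge3$, then $v(n)\le C\min(n,H)$ and $H(1+h^{r-2}L)=O_p(\nu)$. So $\rho^2$ is $O_p$ of the ratio in (7).

Conversely, let $r\ge3$ and suppose that (7) fails. Along a subsequence, $n/H\to\theta\in(0,\infty)$ and $\mathbb Q(h^{r-2}L\le M)\ge c$ for some $M$. By Proposition 3, there is $M_0$ such that the event $E$ of at most $M_0H$ remote visits to $B_h$ has probability bounded away from $0$.

Choose a continuous function $0\le K_-\le K$ with $K_-(0)>0$. As in Step 2 of Section A.3, there are $c_1,M_1>0$ such that, with positive probability,

$$\lambda_{\min}\Big(\int_0^1(K_-UU^\top)(\mathcal B_s)\,ds\Big)>2c_1,\qquad\int_0^\infty1(|\mathcal B_s|\le2)\,ds<M_1.$$

For any $\epsilon>0$, there is also positive probability that $|\mathcal B_s|\le\epsilon$ on $[0,\theta]$ and that $\mathcal B_{\theta+\cdot}-\mathcal B_\theta$ satisfies these two inequalities.

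Take $\epsilon$ small and apply Lemma 3 conditionally on $E$. With probability bounded away from $0$,

$$V\le(M_0+M_1+\theta+1)H,\qquad\lambda_{\min}(\Gamma)\ge c_1H,\qquad\Big|\sum_ku_k(KU)(z_k)-K(0)e_1\Big|\le\epsilon',$$

where $\epsilon'\to0$ as $\epsilon\to0$. Since $e_1^\top\Gamma^{-1}e_1\ge1/\Gamma_{11}\ge1/(V\sup K)$, on this event

$$\langle u,w\rangle\ge\frac{K(0)}{V\sup K}-\frac{\epsilon'}{c_1H}\ge\frac cH$$

once $\epsilon$ is small enough. On the same event $\|u\|\|w\|\le C/H$. Thus $\rho$ does not tend to $0$ in probability.

*Theorem 2(ii).* By (A.1) and Lemma 1, the expected number of remote visits on $\{|f_0-x|>\epsilon\}$ is at most $C_\epsilon Nh^r=o(H)$. The complementary event has $\mathbb Q$-probability at most $C\,\mathbb P(|f_0-x|\le\epsilon)$, which tends to $0$ with $\epsilon$. So there are $o_p(H)$ remote visits. For $\beta=1$, the weight $w_k$ is proportional to $K(z_k)$, and Lemma 3 gives the limit. ∎

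*Corollary 1.* We first show that, for bounded measurable $\varphi$ vanishing outside $[-1,1]$,

$$(Nh)^{-1}\sum_k\varphi(z_k)\to_pp(x)\int\varphi. \tag{A.10}$$

The first unit of time and the last two contribute $O_p(1+v)=o_p(Nh)$, as in Step 1 of Section A.3. By (A.1), we may treat the rest under $\mathbb P$.

Consider the sum over $t_k\in[j,j+1)$ given $\mathcal F_{j-1}$. By Lemma 1 and the Hölder estimate in (F2), its mean is

$$\frac h\Delta\Big\{\int\varphi\ \int_1^2p_s(f_{j-1},x)\,ds+o(1)\Big\}$$

uniformly, and its second moment is at most $C(1+v)h/\Delta$. Treating even and odd $j$ separately, the centered sums total $O_p(\sqrt{Nh(1+v)})=o_p(Nh)$. The ergodic theorem now gives (A.10).

It follows that (6) holds and that $Nh\|w\|^2\to_p\int K^2/p(x)$. It also follows that

$$\overline\Sigma_{\rm S}-\Sigma(x)=\tfrac12h^2\Sigma''(x)\int z^2K+o_p(h^2).$$

Apply Theorem 1, the bound on $\rho$ for $r\le2$, and Proposition 2. ∎

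### A.6 Proof of Theorem 3

The vector $u/\|u\|+w/\|w\|$ has at most $n+V$ nonzero entries, and their sum is $\|u\|^{-1}+\|w\|^{-1}$. By the Cauchy–Schwarz inequality,

$$2(1+\rho)\ge\frac{(\|u\|^{-1}+\|w\|^{-1})^2}{n+V}.$$

Proposition 3 then gives $(1+\rho)^{-1}=O_p(1)$.

Put $l_1=\widehat\omega\|w\|/\widehat s$ and $l_2=(1-\widehat\omega)\|u\|/\widehat s$. These are nonnegative, and

$$l_1^2+2\rho\,l_1l_2+l_2^2=1,\qquad l_1:l_2=(1-\kappa-\rho\kappa)_+:(\kappa-\rho(1-\kappa))_+,$$

where the ratio is defined unless $(\rho,\kappa)=(1,1/2)$. Hence $l_1,l_2=O_p(1)$. They are continuous functions of $(\rho,\kappa)$ on $\{\rho>-1\}$, except at $(1,1/2)$. Near that point $l_1+l_2\to1$, and the two limiting vectors in Theorem 1 coincide when $\rho_0=1$.

The continuous mapping theorem therefore applies to

$$\widehat s^{\,-1}\mathrm{vech}(\widehat\Sigma_{\rm A}-\overline\Sigma_{\rm A})=l_1Z_{\rm S}+l_2Z_{\rm T}.$$

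Given $(\rho_0,\kappa_0)$, the limit is $N(0,\Lambda)$. This holds along every convergent subsequence, which proves the first claim. The second follows from Propositions 2 and 3 and the identity

$$\widehat s^{\,-1}\{\overline\Sigma_{\rm A}-\Sigma(x)\}=l_1\frac{\overline\Sigma_{\rm S}-\Sigma(x)}{\|w\|}+l_2\frac{\overline\Sigma_{\rm T}-\Sigma(x)}{\|u\|}.\qquad∎$$

### A.7 Proof of Theorem 4

Let $h=\phi_N^{1/\beta}$. Assumption 3 holds by Proposition 1.

*Part (i).* If $T\to\infty$, then (A.1) and (F4) give $L\asymp_pT$. If $T$ is bounded, then $h^rL/\Delta\le Nh^r\le Cv$. Passing to subsequences, we obtain in all cases

$$\nu\asymp_pv+Nh^r\asymp h^{-2\beta}=\phi_N^{-2},$$

where the middle relation follows from (5) and the definition of $\phi_N$. Thus (6) holds, $\sqrt Vh^\beta=O_p(1)$, and $\widehat s\le\|w\|=O_p(\phi_N)$. Theorem 3 gives $\widehat\Sigma_{\rm A}-\Sigma(x)=O_p(\phi_N)$.

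This holds along every sequence of elements of $\mathcal C$ for which $\Sigma(x)$ converges. Every sequence in $\mathcal C$ has such a subsequence, so the bound is uniform.

*Part (ii).* We use the two-point method (Tsybakov, 2009, Chapter 2). Take $\mu=0$. Let $X^1$ be driven by the coordinate of $W$ that does not enter $f$, and let the other coordinates of $X$ be constant. Choose a smooth function $0\le\varphi\le1$ supported in the unit ball, with $\varphi(0)=1$. Consider

$$\Sigma_{11}^{(0)}(y)=c_0,\qquad\Sigma_{11}^{(1)}(y)=c_0\big\{1+\gamma h^\beta\varphi((y-x)/h)\big\},\qquad0<\gamma\le1.$$

For small $c_0$, both models belong to $\mathcal C$, because $\beta\ge1$. Their values at $x$ differ by $c_0\gamma\phi_N$.

The $\mathbb Q$-law of $f$ is the same in both models. Given the path of $f$, the returns $Y_k^1$ are independent centered normal variables with variances $\Delta^{-1}\int_{t_k}^{t_{k+1}}\Sigma_{11}(f_t)\,dt$. So the Kullback–Leibler divergence between the two models is at most

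$$C\gamma^2h^{2\beta}\Delta^{-1}\int_0^T\mathbb Q(f_t\in B_h)\,dt.$$

By (A.1) and Lemma 1,

$$\mathbb Q(f_t\in B_h)\le C\min\big\{1,\ h^r\min(t,T-t,1)^{-r/2}\big\}.$$

The integral is therefore at most a constant times $Th$ for $r=1$, $h^2(T+\log h^{-1})$ for $r=2$, and $h^2+Th^r$ for $r\ge3$. In each case the choice of $h$ makes the divergence at most $C\gamma^2$.

By Pinsker's inequality, every estimator errs by more than $c_0\gamma\phi_N/3$ with probability at least $1/2-C\gamma$ under one of the two models. Take $\gamma$ small. ∎

## REFERENCES

Aït-Sahalia, Y., and J. Y. Park. (2016). "Bandwidth Selection and Asymptotic Properties of Local Nonparametric Estimators in Possibly Nonstationary Continuous-Time Models." *Journal of Econometrics* 192, 119–138.

Aronson, D. G. (1968). "Non-Negative Solutions of Linear Parabolic Equations." *Ann. Scuola Norm. Sup. Pisa* 22, 607–694.

Aronson, D. G., and J. Serrin. (1967). "Local Behavior of Solutions of Quasilinear Parabolic Equations." *Arch. Rational Mech. Anal.* 25, 81–122.

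Bandi, F. M., and G. Moloche. (2018). "On the Functional Estimation of Multivariate Diffusion Processes." *Econometric Theory* 34, 896–946.

Bandi, F. M., and P. C. B. Phillips. (2003). "Fully Nonparametric Estimation of Scalar Diffusion Models." *Econometrica* 71, 241–283.

Bickel, P. J., and B. Li. (2007). "Local Polynomial Regression on Unknown Manifolds." *IMS Lecture Notes–Monograph Series* 54, 177–186.

Brugière, P. (1993). "Théorème de limite centrale pour un estimateur non paramétrique de la variance d'un processus de diffusion multidimensionnelle." *Ann. Inst. H. Poincaré Probab. Statist.* 29, 357–389.

Ciesielski, Z., and S. J. Taylor. (1962). "First Passage Times and Sojourn Times for Brownian Motion in Space and the Exact Hausdorff Measure of the Sample Path." *Trans. Amer. Math. Soc.* 103, 434–450.

Dubins, L. E., and L. J. Savage. (1965). "A Tchebycheff-Like Inequality for Stochastic Processes." *Proc. Nat. Acad. Sci. USA* 53, 274–275.

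Fan, J., Y. Fan, and J. Jiang. (2007). "Dynamic Integration of Time- and State-Domain Methods for Volatility Estimation." *J. Amer. Statist. Assoc.* 102, 618–631.

Fan, J., Y. Fan, and J. Lv. (2007). "Aggregation of Nonparametric Estimators for Volatility Matrix." arXiv:math/0701107.

Florens-Zmirou, D. (1993). "On Estimating the Diffusion Coefficient from Discrete Observations." *J. Appl. Probab.* 30, 790–804.

Friedman, A. (1964). *Partial Differential Equations of Parabolic Type.* Prentice-Hall.

Gloter, A., and N. Yoshida. (2026). "Risk Comparison Theorems and Application to Deep Learning of Diffusion Coefficients." arXiv:2609.13898.

Hoffmann, M. (1999). "$L_p$ Estimation of the Diffusion Coefficient." *Bernoulli* 5, 447–481.

Hoffmann, M., and K. Ray. (2022). "Nonparametric Bayesian Estimation in a Multidimensional Diffusion Model with High Frequency Data." arXiv:2211.12267.

Itô, K., and H. P. McKean. (1965). *Diffusion Processes and Their Sample Paths.* Springer.

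Jacod, J. (2000). "Non-Parametric Kernel Estimation of the Coefficient of a Diffusion." *Scand. J. Statist.* 27, 83–96.

Jacod, J., and P. Protter. (2012). *Discretization of Processes.* Springer.

Kallianpur, G., and H. Robbins. (1953). "Ergodic Property of the Brownian Motion Process." *Proc. Nat. Acad. Sci. USA* 39, 525–533.

Khasminskii, R. (2012). *Stochastic Stability of Differential Equations* (2nd ed.). Springer.

Lindeberg, J. W. (1922). "Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung." *Math. Z.* 15, 211–225.

McErlean, J., and H.-T. Wu. (2026). "Functional Estimation of Manifold-Valued Diffusion Processes." arXiv:2603.20945.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.
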